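\documentclass[a4paper, leqno]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}

\title{On the Pythagoras numbers of rings of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every positive integer is the Pythagoras number of the ring of integers of a totally real algebraic field of infinite degree. The field can be chosen to contain any given totally real number field.

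The proof rests on a specialisation theorem for totally real integers of bounded house.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{Pythagoras number} $P(R)$ of a commutative ring $R$ is the least $k$ such that every sum of squares in $R$ is a sum of $k$ squares, or $\infty$ if there is no such $k$. Its study begins with Lagrange's theorem of 1770, which gives $P(\Z) = P(\Q) = 4$. In 1921, Siegel \cite{Siegel1921} showed that $P(K) \leq 4$ for every number field $K$. For arbitrary formally real fields, Prestel \cite{Prestel1978} realised the values $2^j$ and $2^j+1$, and Hoffmann \cite{Hoffmann1999} finally proved that every positive integer is the Pythagoras number of such a field.

Much less is known about the ring of integers $\O_K$ of an algebraic extension $K$ of $\Q$. One has $P(\O_K) \leq 4$ unless $K$ is totally real (see \cite[Section 1]{Daans2025}). Peters \cite{Peters1973} treated real quadratic fields, where $P(\O_K) \leq 5$. The value $6$ occurs for cubic fields \cite{Tinkova2023}, and the value $7$ for biquadratic ones \cite{Krasensky2022}. Scharlau \cite{Scharlau1980} proved that $P(\O_K)$ is finite but unbounded as $K$ runs through the totally real number fields, and Kala and Yatsyna \cite{Kala2021} bounded it in terms of the degree. Scharlau's argument gives only lower bounds for the large values, so it does not identify any of them.

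Fields of infinite degree were taken up by Daans, Gajovi\'c, Man and Yatsyna \cite{Daans2025}. They found totally real fields $F$ of infinite degree for which, respectively,
\begin{enumerate}
 \item $P(\O_F) = \infty$,
 \item $P(\O_F) = 1$, $P(\O_F) = 2$, or $P(\O_F) = 3$,
 \item $4 \leq P(\O_F) \leq 6$.
\end{enumerate}
In their examples with finite Pythagoras number, the lower bound comes from a $p$-adic field. An obstruction of this kind can never force more than four squares.

These results leave open whether Hoffmann's theorem has an analogue for rings of algebraic integers: Does every positive integer occur as $P(\O_F)$, for some algebraic extension $F$ of $\Q$? We show that it does.

\begin{theorem}\label{main}
Let $K$ be a totally real number field and $k$ a positive integer. Then $K$ has a totally real algebraic extension $F$ of infinite degree with $P(\O_F) = k$.
\end{theorem}

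We do not decide which values occur for fields of finite degree.

The difficulty is to shorten all sums of more than $k$ squares while one sum of $k$ squares keeps its length. Hoffmann achieves this with a tower of function fields of quadrics, a technique due to Merkurjev. Since we have to stay algebraic over $\Q$, we construct number fields whose small integers behave like functions on a curve (see Theorem \ref{specialisation}). The next section makes this precise.

\section{Notation and auxiliary results}\label{section_notation}
Throughout, $K$ is a totally real number field of degree $n$ and discriminant $d_K$, and $\sigma$ runs through the embeddings $K \to \R$. For a polynomial $g$ over $K$, we write $g^\sigma$ for its image under $\sigma$. The \emph{house} and the \emph{normalised norm} of $\alpha \in K$ are
\[\|\alpha\| := \max_\sigma |\sigma(\alpha)| \quad\text{and}\quad \cN(\alpha) := \prod_\sigma |\sigma(\alpha)|^{1/n}\text.\]
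Neither depends on the field containing $\alpha$. Every non-zero $\alpha \in \O_K$ satisfies $\|\alpha\| \geq \cN(\alpha) \geq 1$. If $\alpha$ and $\beta$ are totally positive then H\"older's inequality gives
\begin{equation}\label{superadditive}\cN(\alpha + \beta) \geq \cN(\alpha) + \cN(\beta)\text.\end{equation}
The \emph{length} $\ell_K(\alpha)$ of a non-zero $\alpha \in \O_K$ is the least number of squares of elements of $\O_K$ with sum $\alpha$. It is $\infty$ if $\alpha$ is not a sum of such squares.

For $j \geq 1$, the \emph{Dickson polynomial} $D_j(X, a) \in \Z[X, a]$ is defined by
\[D_j(z + a/z, a) = z^j + (a/z)^j\text.\]
It is convenient to put $D_0 := 1$, so that every $D_j$ is monic of degree $j$ in $X$. For $j \geq 1$, we have the well-known formulae (see \cite[Chapter 2]{Lidl1993})
\begin{equation}\label{dickson_coefficients}D_j(X, a) = X^j + \sum_{1 \leq i \leq j/2}\frac{j}{i}\binom{j-i-1}{i-1}(-a)^i X^{j-2i}\end{equation}
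and
\begin{equation}\label{dickson_cos}D_j(2r\cos\theta, r^2) = 2r^j\cos j\theta\text.\end{equation}

We first construct extensions of $K$ of large degree in which the integers of bounded house can be listed.

\begin{theorem}\label{dickson}
Let $c := 2d_K$. For every sufficiently large prime $p$, there is an algebraic integer $s_p$ of degree $p$ over $K$ with the following properties:
\begin{enumerate}
 \item all conjugates of $s_p$ over $\Q$ lie in $[-2c, 2c]$,
 \item the ring of integers of $K(s_p)$ is $\O_K[s_p]$, and
 \item if $w = \sum_{j=0}^{p-1} a_j D_j(s_p, c^2)$, with $a_j \in K$, then $\|a_j\| \leq 2c^{-j}\|w\|$ for all $j$.
\end{enumerate}
\end{theorem}

We take for $s_p$ a root of $D_p(X, c^2) - t$, where $t^2 - 4c^{2p}$ is squarefree. Frei \cite{Frei2012} used squarefree values of such quadratic polynomials to control the integers of quadratic extensions, and Gassert \cite{Gassert2014} studied the analogue of (2) for Chebyshev polynomials. Integers of bounded house in totally real towers also appear in the work on Julia Robinson numbers \cite{Gillibert2019}, \cite{JR2026}.

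For our purposes, Theorem \ref{dickson} is only a tool. It leads to the following result, which resembles Hilbert's irreducibility theorem.

\begin{theorem}\label{specialisation}
Let $\alpha \in \O_K$ be totally positive with $\cN(\alpha) > 4$. Let $h \in \O_K[X, Y]$ be irreducible over $K$ and monic in $Y$. Assume that $h^\sigma(\xi, Y)$ has only real roots, for all $\sigma$ and all $\xi \in \R$ with $\xi^2 \leq \sigma(\alpha)$. Denote by $R$ the integral closure of $\O_K[X]$ in the field $E := K(X)[Y]/(h)$.

Let $G \in \O_K[Z_1, \ldots, Z_r]$ and $B \geq 1$. Then there are a totally real number field $L \supsetneq K$ and a homomorphism of $\O_K$-algebras $\pi : R \to \O_L$ with the following property: Every zero $(w_1, \ldots, w_r) \in \O_L^r$ of $G$ with $\max_i\|w_i\| \leq B$ is the image under $\pi$ of a zero of $G$ in $R^r$.
\end{theorem}

We apply Theorem \ref{specialisation} only to the circle $X^2 + Y^2 = \alpha$, for which it yields the next proposition.

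\begin{proposition}\label{circle}
Let $\alpha$, $\gamma \in \O_K$ be totally positive, with
\[\cN(\alpha) > \max\{4, \cN(\gamma)\}\text.\]
Then there is a totally real number field $L \supsetneq K$ such that
\begin{enumerate}
 \item $\alpha$ is a sum of two squares in $\O_L$, and
 \item whenever $\gamma = w_1^2 + \cdots + w_r^2$ with $w_i \in \O_L$, all $w_i$ lie in $\O_K$.
\end{enumerate}
In particular, $\ell_L(\gamma) = \ell_K(\gamma)$.
\end{proposition}

It is essential that no constant factor is lost in the condition $\cN(\alpha) > \cN(\gamma)$. To prove Theorem \ref{main} for $k \geq 3$, we choose an element $\gamma$ of length $k$ whose normalised norm is almost as small as possible, among all totally real finite extensions of $K$. By \eqref{superadditive}, every sum of squares of greater length has greater normalised norm. Proposition \ref{circle} then allows us to shorten these elements one after another without affecting $\gamma$.

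\section{Proof of Theorem 2}
In this section, $p$ is a large prime not dividing $c$, and $D_j$ stands for $D_j(X, c^2)$. A prime that does not divide $c$ is odd and unramified in $K$.

\subsection{Construction of $s_p$}

\begin{lemma}\label{sieve}
If $p$ is sufficiently large then there is an integer $0 < t \leq c^p$, prime to $c$ and divisible by $p$ but not by $p^2$, such that $t - 2c^p$ and $t + 2c^p$ are squarefree.
\end{lemma}

\begin{proof}
Let $U := \lfloor c^{p-1}/(2p^2)\rfloor$, and consider $t = p(1 + pcu)$, for $u = 1, \ldots, U$. These numbers have all required properties except possibly the last one. The integers $t \pm 2c^p$ are prime to $pc$, and $0 < |t \pm 2c^p| \leq 3c^p$. For a prime $q \nmid pc$ and a fixed sign, the condition $q^2 \mid t \pm 2c^p$ determines $u$ modulo $q^2$. The sum of $q^{-2}$ over all odd integers $q \geq 3$ is less than $1/4$. Hence the number of unsuitable $u$ is at most
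\[\sum_{\substack{3 \leq q \leq \sqrt{3c^p}\\ q \text{ prime}}} 2\left(\frac{U}{q^2} + 1\right) \leq \frac{U}{2} + 2\sqrt{3c^p}\text,\]
which is less than $U$ for large $p$.
\end{proof}

With this $t$, put $f := D_p - t \in \Z[X]$, and let $s_p$ be a root of $f$. By \eqref{dickson_coefficients},
\begin{equation}\label{eisenstein}D_p \in X^p + pX\Z[X]\text.\end{equation}
Thus $f$ is an Eisenstein polynomial at every prime ideal of $\O_K$ above $p$, and $s_p$ has degree $p$ over $K$. Write $t = 2c^p\cos\theta$, with $\pi/3 \leq \theta < \pi/2$. By \eqref{dickson_cos}, the roots of $f$ are the $p$ distinct numbers
\[2c\cos\theta_m\text, \quad\text{where } \theta_m := (\theta + 2\pi m)/p\text{ and } 0 \leq m < p\text.\]
This proves (1).

\subsection{The ring of integers}
We show that $f \notin \m^2$, for every maximal ideal $\m$ of $\O_K[X]$. Then the one-dimensional domain $\O_K[s_p] \simeq \O_K[X]/(f)$ is regular, hence integrally closed, and (2) follows (cf. \cite{Uchida1977}).

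The substitution $X = z + c^2/z$ verifies the identities
\begin{equation}\label{derivative}(X^2 - 4c^2)(D_p')^2 = p^2(D_p^2 - 4c^{2p})\end{equation}
and, for $\varepsilon = \pm 1$,
\begin{equation}\label{square}D_p - 2\varepsilon c^p = (X - 2\varepsilon c)g_\varepsilon^2\text, \quad\text{where } g_\varepsilon := \sum_{j=0}^{(p-1)/2}(\varepsilon c)^{(p-1)/2 - j}D_j\text.\end{equation}

Suppose that $f \in \m^2$. Then $f$ and $f' = D_p'$ lie in $\m$, and $\p := \m \cap \O_K$ is a maximal ideal of $\O_K$. We have $\m = (\p, g)$, for a non-constant monic polynomial $g$. Since $\m^2 \subseteq (\p^2, g)$, it follows that $\m^2 \cap \O_K = \p^2$. By \eqref{derivative}, the ideal $\p$ contains $p^2(t^2 - 4c^{2p})$.

Assume first that $p \in \p$. Then \eqref{eisenstein} yields $X \in \m$ and $D_p \in \m^2$, whence $t \in \p^2$. This is impossible, since $p^2 \nmid t$ and $p$ is unramified in $K$.

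Therefore, $t - 2\varepsilon c^p \in \p$ for some $\varepsilon = \pm 1$. By \eqref{square}, the ideal $\m$ contains both
\[(X - 2\varepsilon c)g_\varepsilon^2 \quad\text{and}\quad D_p' = g_\varepsilon^2 + 2(X - 2\varepsilon c)g_\varepsilon g_\varepsilon'\text,\]
so it contains $g_\varepsilon$. Thus $t - 2\varepsilon c^p = (X - 2\varepsilon c)g_\varepsilon^2 - f$ lies in $\m^2 \cap \O_K = \p^2$. This is again impossible, because $t - 2\varepsilon c^p$ is squarefree and prime to $d_K$.

\subsection{Estimation of the coefficients}
Let $w$ be as in (3), and fix $\sigma$. Since $f$ is irreducible over $K$, the embedding $\sigma$ extends to $K(s_p)$ by $s_p \mapsto 2c\cos\theta_m$, for each $m$. The corresponding conjugate of $w$ is
\[w_m = \sigma(a_0) + \sum_{j=1}^{p-1}\sigma(a_j)c^j\left(e^{ij\theta_m} + e^{-ij\theta_m}\right)\text.\]
The mean of the $w_m$ is $\sigma(a_0)$, so $|\sigma(a_0)| \leq \|w\|$. For $1 \leq j \leq p-1$, we have
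\[\frac{1}{p}\sum_{m=0}^{p-1}w_m e^{i(p-j)\theta_m} = \sigma(a_{p-j})c^{p-j} + \sigma(a_j)c^j e^{i\theta}\text.\]
Taking imaginary parts, we get $|\sigma(a_j)|c^j\sin\theta \leq \|w\|$. As $\sin\theta > 1/2$, this proves (3).

\section{Proof of Theorem 3}
We map the curve $h = 0$ to the affine line in such a way that the fibres over $[-2c, 2c]$ are real. The field $L$ will be the fibre over $s_p$.

\subsection{A polynomial with large oscillation}
The following lemma is an instance of Robinson's method of perturbing Chebyshev polynomials \cite{Robinson1964}, which Rumely \cite{Rumely2002} has developed over number fields in much greater generality. We give a direct proof.

\begin{lemma}\label{oscillation}
Let $\alpha \in \O_K$ be totally positive with $\cN(\alpha) > 4$, and let $T > 0$. Then there is a non-constant $\varphi \in \O_K[X]$, whose leading coefficient is a unit, with the following property: For all $\sigma$ and all $y \in [-T, T]$, every root $\xi$ of $\varphi^\sigma - y$ is real and satisfies $\xi^2 \leq \sigma(\alpha)$.
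\end{lemma}

\begin{proof}
There is a constant $C \geq 1$, depending only on $K$, such that the following holds for all families $(\rho_\sigma)$ of positive real numbers with product $1$:
\begin{enumerate}
 \item[(a)] some unit $u \in \O_K^*$ satisfies $\rho_\sigma/C \leq |\sigma(u)| \leq C\rho_\sigma$ for all $\sigma$,
 \item[(b)] every coset $\kappa + \O_K$ in $K$ contains some $b$ with $|\sigma(b)| \leq C\rho_\sigma$ for all $\sigma$.
\end{enumerate}
Indeed, (a) follows from Dirichlet's unit theorem. To obtain (b), with a larger $C$, reduce $\kappa/u$ to a fixed bounded fundamental domain for $\O_K$ and multiply by $u$.

Put $r_\sigma := \sqrt{\sigma(\alpha)}/2$ and $\lambda := \sqrt{\cN(\alpha)}/2 > 1$, so that $\prod_\sigma (r_\sigma/\lambda) = 1$. Choose a positive integer $J$ with $2C\sum_{j \geq J}\lambda^{-j} \leq 1$, and a positive multiple $d$ of $4^J J!$ with $\lambda^d > CT$. Consider
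\[\psi := D_d(X, \alpha/4) + \sum_{j=0}^{d-J}b_j D_j(X, \alpha/4)\text, \quad\text{with } b_j \in K\text.\]
By \eqref{dickson_coefficients} and the choice of $d$, the coefficient of $X^j$ in $\psi$ lies in $\O_K$ for all $j > d - J$. Using (b), we choose $b_{d-J}, \ldots, b_0$, in this order, such that the remaining coefficients lie in $\O_K$ as well, and
\[|\sigma(b_j)| \leq C(r_\sigma/\lambda)^{d-j} \quad\text{for all $\sigma$ and $j$.}\]
Let $\xi_m := 2r_\sigma\cos(\pi m/d)$, for $0 \leq m \leq d$. Then \eqref{dickson_cos} yields
\[\left|\psi^\sigma(\xi_m) - 2(-1)^m r_\sigma^d\right| \leq 2Cr_\sigma^d\sum_{j=0}^{d-J}\lambda^{j-d} \leq r_\sigma^d\text.\]
By (a), there is a unit $u$ with $|\sigma(u)| \geq (\lambda/r_\sigma)^d/C$ for all $\sigma$. Put $\varphi := u\psi$. The numbers $\varphi^\sigma(\xi_m)$ alternate in sign, and their absolute values are at least $\lambda^d/C > T$. Hence $\varphi^\sigma - y$ has $d$ roots in $[-2r_\sigma, 2r_\sigma]$, and these are all its roots.
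\end{proof}

\subsection{The fibre over $s_p$}
Let $c$ and $s_p$ be as in Theorem \ref{dickson}, and let $\varphi$ be as in Lemma \ref{oscillation}, with $T = 2c$. Put $S := \varphi(X) \in E$. The leading coefficient of $\varphi$ is a unit and $h$ is monic in $Y$, so the ring $\O_K[X, Y]/(h)$ is a free $\O_K[S]$-module. A basis $\beta_1, \ldots, \beta_N$ consists of the monomials $X^iY^j$ with $i < \deg\varphi$ and $j < \deg_Y h$. This is also a basis of $E$ over $K(S)$, and $R$ is the integral closure of $\O_K[S]$ in $E$.

Traces and characteristic polynomials of elements of $E$ are taken over $K(S)$. Let
\[\Delta := \det(\Tr(\beta_i\beta_j)) \in \O_K[S] \smallsetminus \{0\}\text, \quad \Lambda := K[S, 1/\Delta]\text, \quad A := \bigoplus_{i=1}^N \Lambda\beta_i\text.\]
The subring $A$ of $E$ consists of all $W \in E$ such that $\Tr(W\beta_i) \in \Lambda$ for all $i$. In particular, $R \subseteq A$.

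If $p > \deg\Delta$ then $\Delta(s_p) \neq 0$, so $S \mapsto s_p$ defines a homomorphism $\Lambda \to K(s_p)$. Put
\[L_p := A \otimes_\Lambda K(s_p)\text,\]
and let $\pi_p : A \to L_p$ be the natural map. The $\pi_p(\beta_i)$ are integral over $\Z$ and form a basis of $L_p$ over $K(s_p)$. For $W \in A$, the characteristic polynomial of $\pi_p(W)$ over $K(s_p)$ arises from that of $W$ by substituting $s_p$ for $S$. The discriminant of our basis is $\Delta(s_p) \neq 0$, whence $L_p$ is a product of number fields. For $w \in L_p$, let $\|w\|$ be the maximum of $|\tau(w)|$ over all ring homomorphisms $\tau : L_p \to \CC$.

Let $\tau$ be such a homomorphism, with restriction $\sigma$ to $K$. Then $\xi := \tau(\pi_p(X))$ satisfies $\varphi^\sigma(\xi) = \tau(s_p) \in [-2c, 2c]$. Hence $\xi$ is real and $\xi^2 \leq \sigma(\alpha)$. Moreover, $\tau(\pi_p(Y))$ is a root of the monic polynomial $h^\sigma(\xi, Y)$, so it is real and bounded independently of $p$. We conclude that all factors of $L_p$ are totally real, and that
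\begin{equation}\label{basis_bound}\|\pi_p(\beta_i)\| \leq C_1 \quad\text{for all $i$,}\end{equation}
with a constant $C_1$ that does not depend on $p$.

A non-zero polynomial over $K$ does not vanish at $s_p$ once $p$ exceeds its degree. Applying this to the numerators of the coordinates of $W$, we see that
\begin{equation}\label{nonvanishing}\text{if $W \in A \smallsetminus \{0\}$ then $\pi_p(W) \neq 0$ for all sufficiently large $p$.}\end{equation}

\begin{lemma}\label{lifting}
There is a finite set $\cW \subseteq R$ such that, for all sufficiently large $p$, every $w \in L_p$ that is integral over $\Z$ and satisfies $\|w\| \leq B$ lies in $\pi_p(\cW)$.
\end{lemma}

\begin{proof}
For $B' > 0$, let $\cH(B') \subseteq \O_K[S]$ be the set of all polynomials
\[\sum_{j \geq 0}a_jD_j(S, c^2)\text, \quad\text{with } a_j \in \O_K \text{ and } \|a_j\| \leq 2c^{-j}B'\text.\]
This set is finite, since $a_j = 0$ whenever $c^j > 2B'$, and it does not depend on $p$. By Theorem \ref{dickson}, every integer of $K(s_p)$ of house at most $B'$ is the value at $s_p$ of an element of $\cH(B')$.

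Let $\cW_0$ be the set of all $W \in E$ with $\Tr(W\beta_i) \in \cH(NBC_1)$ for all $i$. It is a finite subset of $A$. We claim that $\cW := \cW_0 \cap R$ has the required property.

Let $w$ be as in the lemma. By \eqref{basis_bound}, the trace of $w\pi_p(\beta_i)$ over $K(s_p)$ is an integer of house at most $NBC_1$. Hence it equals $H_i(s_p)$, for some $H_i \in \cH(NBC_1)$. Define $W \in \cW_0$ by $\Tr(W\beta_i) = H_i$ for all $i$. The trace form of $L_p$ is non-degenerate, so $\pi_p(W) = w$.

It remains to show that $W \in R$. The coefficients of the characteristic polynomial of $w$ are integers of $K(s_p)$ of house at most $(2B)^N$. Thus, for every coefficient $\kappa \in \Lambda$ of the characteristic polynomial of $W$, there is some $H \in \cH((2B)^N)$ with $\pi_p(\kappa - H) = 0$. The difference $\kappa - H$ belongs to a finite subset of $A$ that depends neither on $p$ nor on $w$. By \eqref{nonvanishing}, we have $\kappa = H \in \O_K[S]$ if $p$ is sufficiently large. So $W$ is integral over $\O_K[S]$.
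\end{proof}

\subsection{End of the proof}
Consider the finitely many elements
\[W^2 - W \quad\text{and}\quad G(W_1, \ldots, W_r)\text, \quad\text{for } W, W_1, \ldots, W_r \in \cW\text.\]
By \eqref{nonvanishing}, we can fix a prime $p$ for which Lemma \ref{lifting} applies, and such that none of these elements is mapped to zero by $\pi_p$ unless it is zero.

Every idempotent of $L_p$ is integral and of house at most $1$, so it equals $\pi_p(W)$ for some $W \in \cW$. Then $W^2 = W$ in the field $E$, whence $W \in \{0, 1\}$. Therefore, $L := L_p$ is a field. It is totally real, of degree $Np > 1$ over $K$. The elements of $\pi_p(R)$ are integral over $\O_K[s_p]$, so $\pi_p$ restricts to a homomorphism $\pi : R \to \O_L$.

Let $(w_1, \ldots, w_r)$ be a zero of $G$ as in the theorem. By Lemma \ref{lifting}, we have $w_i = \pi(W_i)$, with $W_i \in \cW$. Then $\pi(G(W_1, \ldots, W_r)) = 0$, and our choice of $p$ implies that $G(W_1, \ldots, W_r) = 0$.

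\section{Proof of Proposition 4}
The polynomial $h := X^2 + Y^2 - \alpha$ satisfies the hypotheses of Theorem \ref{specialisation}. Let $R$ be the corresponding ring, and write $W \in R$ as $W = U + VY$, with $U$, $V \in K(X)$. The trace and the norm of $W$ over $K(X)$ lie in $\O_K[X]$, that is,
\begin{equation}\label{integral_norm}2U \in \O_K[X] \quad\text{and}\quad U^2 + (X^2 - \alpha)V^2 \in \O_K[X]\text.\end{equation}
Since $X^2 - \alpha$ has no multiple root, it follows that $U$, $V \in K[X]$. Hence $W$ defines, for every $\sigma$, a polynomial function $W^\sigma$ on the real circle $\xi^2 + \eta^2 = \sigma(\alpha)$. Let $\mu_\sigma(W)$ be the maximum of $|W^\sigma|$ on this circle. The next lemma says that no non-constant element of $R$ is smaller, on average, than $X$.

\begin{lemma}\label{amplitude}
Every $W \in R \smallsetminus \O_K$ satisfies
\[\prod_\sigma \mu_\sigma(W)^{2/n} \geq \cN(\alpha)\text.\]
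\end{lemma}

\begin{proof}
Put $j := \max\{\deg U, 1 + \deg V\}$, where $\deg 0 = -\infty$. Since $R \cap K = \O_K$, we have $j \geq 1$. Let $a$ be the coefficient of $X^j$ in $U$, and $b$ the coefficient of $X^{j-1}$ in $V$. They are not both zero, so $a^2 + b^2$ is totally positive. This number is the coefficient of $X^{2j}$ in the second polynomial in \eqref{integral_norm}. Thus it lies in $\O_K$, and
\begin{equation}\label{leading}\cN(a^2 + b^2) \geq 1\text.\end{equation}

Fix $\sigma$, and let $\rho := \sqrt{\sigma(\alpha)}$. Then
\[W^\sigma(\rho\cos\theta, \rho\sin\theta) = 2(\rho/2)^j\big(\sigma(a)\cos j\theta + \sigma(b)\sin j\theta\big) + Q(\theta)\text,\]
where $Q$ is a trigonometric polynomial of degree less than $j$. Choose $\theta_0$ such that $\sigma(a)\cos j\theta_0 + \sigma(b)\sin j\theta_0 = \sqrt{\sigma(a^2 + b^2)}$. We evaluate both sides at $\theta_0 + m\pi/j$, multiply by $(-1)^m$, and take the mean over $0 \leq m < 2j$. The contribution of $Q$ vanishes, and we obtain
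\[\mu_\sigma(W)^2 \geq 4\left(\sigma(\alpha)/4\right)^j\sigma(a^2 + b^2)\text.\]
With \eqref{leading} and $\cN(\alpha) > 4$, this gives
\[\prod_\sigma \mu_\sigma(W)^{2/n} \geq 4\left(\cN(\alpha)/4\right)^j \geq \cN(\alpha)\text.\qedhere\]
\end{proof}

We apply Theorem \ref{specialisation} with
\[r := \lfloor\cN(\gamma)\rfloor\text, \quad G := Z_1^2 + \cdots + Z_r^2 - \gamma\text, \quad B := \|\gamma\|^{1/2}\text,\]
to obtain $L$ and $\pi$. Then $\alpha = \pi(X)^2 + \pi(Y)^2$, which proves (1).

Consider a representation of $\gamma$ as a sum of squares in $\O_L$. By \eqref{superadditive}, it has at most $r$ non-zero terms. After adding or removing zeros, it takes the form $\gamma = w_1^2 + \cdots + w_r^2$. Since $L$ is totally real, we have $\|w_i\| \leq B$ for all $i$. Hence there are $W_1, \ldots, W_r \in R$ with
\[w_i = \pi(W_i) \quad\text{and}\quad W_1^2 + \cdots + W_r^2 = \gamma\text.\]
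This identity shows that $\mu_\sigma(W_i)^2 \leq \sigma(\gamma)$ for all $i$ and $\sigma$. Therefore,
\[\prod_\sigma \mu_\sigma(W_i)^{2/n} \leq \cN(\gamma) < \cN(\alpha)\text.\]
By Lemma \ref{amplitude}, every $W_i$ lies in $\O_K$. Thus $w_i = W_i \in \O_K$, which proves (2).

\section{Proof of Theorem 1}
For $k \leq 2$, we can use the fields from \cite[Proposition 2.1]{Daans2025}. If $F$ is the field of all totally real algebraic numbers then every totally positive element of $\O_F$ is a square, so $P(\O_F) = 1$.

For $k = 2$, let $q$ be an odd prime not dividing $d_K$, and fix an embedding $\overline{\Q} \to \overline{\Q}_q$. Let $F$ be the field of all totally real algebraic numbers that are mapped into the maximal unramified extension of $\Q_q$, and let $v$ be the induced valuation of $F$, with $v(q) = 1$. Then $F$ contains $K$, and also $\sqrt{m}$ for all positive integers $m$ prime to $q$, so its degree is infinite. By Hensel's lemma, a totally positive element of $\O_F$ is a square in $\O_F$ if and only if its valuation is even. In particular, $q$ is a sum of squares, but not a square. Now let $x_1$, $x_2$, $x_3 \in \O_F$ be non-zero, with $v(x_1) \leq v(x_2), v(x_3)$. Since
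\[2x_1^2 = (x_1^2 + x_2^2) + (x_1^2 + x_3^2) - (x_2^2 + x_3^2)\text,\]
one of the three brackets has valuation $2v(x_1)$, and is therefore a square. Hence every sum of three squares is a sum of two, and $P(\O_F) = 2$.

From now on, let $k \geq 3$. We need an element of length $k$ to begin with. The argument for the next lemma is due to Scharlau \cite{Scharlau1980}; see also \cite[Section 3.1]{Daans2025}.

\begin{lemma}\label{long}
For every $j \geq 1$, there are a totally real number field $M \supseteq K$ and an element $\gamma \in \O_M$ with $\ell_M(\gamma) = j$.
\end{lemma}

\begin{proof}
For $j = 1$, take $M = K$ and $\gamma = 1$. Assume that $\ell_M(\gamma) = j$, and put $d := [M : \Q]$. Choose a prime $q = 4m + 1$, unramified in $M$, with $m > \Tr_{M|\Q}(\gamma)$. Let $\omega$ be a root of $X^2 - X - m$. The discriminant $q$ of this polynomial is squarefree in $\O_M$, so $1$, $\omega$ is a relative integral basis of the totally real quadratic extension $M(\omega)$ of $M$.

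Suppose that $\gamma + \omega^2 = \sum_{i=1}^r (a_i + b_i\omega)^2$, with $a_i$, $b_i \in \O_M$. Since $\omega^2 = \omega + m$, we get
\[\sum_{i=1}^r (a_i^2 + mb_i^2) = \gamma + m \quad\text{and}\quad \sum_{i=1}^r (2a_ib_i + b_i^2) = 1\text.\]
The first equation implies that $\sum_i \Tr_{M|\Q}(b_i^2) < d + 1$, and the second one that not all $b_i$ vanish. By the inequality of arithmetic and geometric means, every non-zero $b \in \O_M$ satisfies $\Tr_{M|\Q}(b^2) \geq d$, with equality only for $b = \pm 1$. So we may assume that $b_1 = 1$ and $b_2 = \cdots = b_r = 0$. Then $a_1 = 0$ and $\gamma = a_2^2 + \cdots + a_r^2$, whence $r \geq j + 1$. Thus $\gamma + \omega^2$ has length $j + 1$ in $M(\omega)$.
\end{proof}

By Lemma \ref{long}, the number
\[\nu := \inf\{\cN(\beta) \mid M \supseteq K \text{ a totally real number field, } \beta \in \O_M,\ \ell_M(\beta) = k\}\]
is finite. Choose a totally real number field $M_0 \supseteq K$ and $\gamma \in \O_{M_0}$ with
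\[\ell_{M_0}(\gamma) = k \quad\text{and}\quad \cN(\gamma) < \nu + 1\text.\]

\begin{lemma}\label{gap}
Let $M \supseteq K$ be a totally real number field, and let $\alpha \in \O_M$ satisfy $k < \ell_M(\alpha) < \infty$. Then $\cN(\alpha) > \max\{4, \cN(\gamma)\}$.
\end{lemma}

\begin{proof}
Write $\alpha = x_1^2 + \cdots + x_r^2$, with $x_i \in \O_M$ and $r = \ell_M(\alpha) \geq 4$. As $r$ is minimal, the sum of any $j$ of these terms has length $j$. In particular, \eqref{superadditive} yields
\[\cN(\alpha) \geq \cN(x_1^2 + \cdots + x_k^2) + \cN(x_{k+1}^2) \geq \nu + 1 > \cN(\gamma)\text.\]
Moreover, $x_1^2, \ldots, x_4^2$ are not all equal, since their sum is not a square. By the inequality of arithmetic and geometric means, $\sigma(\alpha) > 4|\sigma(x_1x_2x_3x_4)|^{1/2}$ for every embedding $\sigma$ of $M$. Hence $\cN(\alpha) > 4$.
\end{proof}

Let $\alpha_1, \alpha_2, \ldots$ be a sequence that runs through all totally real and totally positive algebraic integers of normalised norm greater than $\max\{4, \cN(\gamma)\}$, taking each of these values infinitely often. We define totally real number fields $M_0 \subseteq M_1 \subseteq \cdots$ as follows. If $\alpha_i \notin M_{i-1}$, put $M_i := M_{i-1}$. Otherwise, let $M_i$ be the field obtained by applying Proposition \ref{circle} to $M_{i-1}$, $\alpha_i$ and $\gamma$. Put
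\[F := \bigcup_{i \geq 0} M_i\text.\]
Infinitely many $\alpha_i$ are rational, so infinitely many of the extensions are proper, and $F$ has infinite degree.

By Proposition \ref{circle}, we have $\ell_{M_i}(\gamma) = k$ for all $i$. Every representation of $\gamma$ as a sum of squares in $\O_F$ is defined over some $M_i$, whence $P(\O_F) \geq k$.

On the other hand, let $\alpha \neq 0$ be a sum of squares in $\O_F$. Then $\ell_{M_j}(\alpha) < \infty$ for some $j$. If $\ell_{M_j}(\alpha) > k$ then Lemma \ref{gap} shows that $\alpha = \alpha_i$ for some $i > j$, so $\alpha$ is a sum of two squares in $\O_{M_i}$. In any case, $\alpha$ is a sum of at most $k$ squares in $\O_F$. Therefore, $P(\O_F) = k$.

\end{document}
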